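\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shM}{\mathscr{M}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Card}{\operatorname{Card}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\bY}{{\bar Y}}
\newcommand{\bX}{{\bar X}}

\begin{document}

\title[Surfaces of general type over the integers]
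{There is no Godeaux, Campedelli or Burniat surface over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the surfaces of general type constructed by Godeaux, Campedelli and Burniat have no smooth projective models over the ring of integers. The same holds for the surfaces of Inoue and Keum--Naie. More generally, for every smooth projective surface over the integers and every prime $p\leq 19$, the first homology of the complex fiber has $p$-rank at most $p$. The proofs rest on the flatness of the Picard scheme, on a fibration obtained from logarithmic one-forms in characteristic $p$, and on restricting the root lattice $E_8$ to curves of genus two over the field with two elements.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Which surfaces have good reduction at every prime? This is the first open case of the problem, attributed to Grothendieck, of describing the smooth proper schemes over $\Spec(\ZZ)$. Relative dimension zero is settled by Minkowski's theorem, and relative dimension one by the theorem of Fontaine and Abrashkin on abelian varieties \cite{Fon85}.

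In higher dimensions, Fontaine \cite{Fon93} and Abrashkin \cite{Abr} proved that the Hodge numbers $h^{i,j}$ of the complex fiber vanish for $i\neq j$ and $i+j\leq 3$. So a surface over $\ZZ$ has $p_g=q=0$. Schr\"oer \cite{Sch} excluded the Enriques surfaces, which pass this test, and thereby all of Kodaira dimension zero. Bernasconi, Martin and Patakfalvi \cite{BMP} ran the minimal model program over $\ZZ$ and described the outcome in negative Kodaira dimension. They leave open whether surfaces of Kodaira dimension one or two occur; see also \cite{Pay}, Remark 4.4.

Surfaces of general type with $p_g=0$ are numerous and unclassified \cite{BCP}. Their rational cohomology is spanned by algebraic cycles, so Hodge numbers do not rule them out. Neither do the conditional methods based on $L$-functions, as used for hypersurfaces in \cite{Che}. Here we exclude the classical families:

\begin{maintheorem}
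{\rm (see Cor.\ \ref{list})}
There is no smooth projective scheme over $\ZZ$ whose complex fiber is birational to a Godeaux, Campedelli, Burniat, Keum--Naie or Inoue surface.
\end{maintheorem}

These names are used in their original, narrow sense. A \emph{Godeaux surface} is a minimal surface of general type with $p_g=0$, $K^2=1$ and $H_1=\ZZ/5\ZZ$. A \emph{Campedelli surface} has $p_g=0$, $K^2=2$ and $H_1=(\ZZ/2\ZZ)^3$. The Inoue surfaces in question are those with $p_g=0$ and $K^2=7$.

All cases except the Godeaux surfaces follow from a restriction that holds for every surface over the integers and uses no classification:

\begin{maintheorem}
{\rm (see Thm.\ \ref{rank})}
Let $X$ be a connected smooth projective scheme over $\ZZ$ of relative dimension two, and let $p\leq 19$ be a prime. Then
$$\dim H^1(X(\CC),\FF_p)\leq p.$$
If $p$ is odd, the cup product of any two classes in this group vanishes.
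\end{maintheorem}

The idea is that $p$-torsion in the Picard group gives logarithmic one-forms in characteristic $p$. If there are at least $p$ independent ones, they come from a fibration over $\PP^1$ and correspond to its multiple fibers. These lie over rational points, of which there are only $p+1$.

This says nothing about cyclic torsion. For Godeaux surfaces we prove instead:

\begin{maintheorem}
{\rm (see Thm.\ \ref{no godeaux})}
No Godeaux surface over $\FF_2$ has constant Picard scheme $(\ZZ^{\oplus 9}\oplus\ZZ/5\ZZ)_{\FF_2}$ with unimodular intersection form.
\end{maintheorem}

The reduction to a surface over $\FF_2$ with constant Picard scheme, and the use of its number of rational points, are taken from \cite{Sch}. The rest of the argument there depends on genus-one fibrations, which our surfaces do not have. We use curves of genus two instead. Their jacobians have so few rational points that many roots in $K^\perp=E_8$ are forced to be effective. This produces a singularity of type $D$ or $E$ on the canonical model, which the equations do not allow.

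These results fall short of a classification. We do not decide whether some surface of general type exists over $\ZZ$, and our methods say nothing about simply connected surfaces.

The paper is organized as follows: Section \ref{Picard} determines the torsion in the Picard scheme over $\ZZ$. Section \ref{Forms} constructs the fibration in characteristic $p$. In Section \ref{Quintics} we write Godeaux surfaces over $\FF_2$ as quotients of quintics. Section \ref{Roots} shows that certain roots are effective, and Section \ref{Counting} compares this with the possible singularities. The main results are deduced in Section \ref{Proof}.

\section{The Picard scheme over the integers}\label{Picard}

Throughout this section, $f:X\to\Spec(\ZZ)$ is smooth and projective of relative dimension two, with $X$ connected. By Minkowski's theorem the fibers are geometrically connected. By \cite{Fon93} and \cite{Abr} the complex fiber has $h^1(\O)=h^2(\O)=0$. Hence every fiber has $\chi(\O)=1$.

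The group scheme $P=\Pic^\tau_{X/\ZZ}$ is finite over $\ZZ$ (\cite{BMP}, Section 2.3), and
$$P(\CC)=\Hom(H_1(X(\CC),\ZZ),\CC^\times).$$
The following was observed for Enriques surfaces in \cite{EHS}.

\begin{lemma}\label{flat}
The group scheme $P$ is flat over $\ZZ$.
\end{lemma}

\proof
Fix a prime $p$, and let $W$ be the ring of Witt vectors of $\bar\FF_p$. Since $\chi(\O)=1$, the fiber over $p$ has $h^1(\O)=h^2(\O)$; call this number $h$. These two cohomology groups are the tangent space and an obstruction space for the Picard functor. So the complete local ring of $P\otimes W$ at a closed point has the form $W[[t_1,\ldots,t_h]]/(g_1,\ldots,g_h)$.

This ring is finite over $W$. Thus $g_1,\ldots,g_h,p$ is a system of parameters in a regular local ring, and therefore a regular sequence. In particular, $p$ is not a zero-divisor on the quotient.
\qed

\medskip
For $p\leq 19$, the only simple finite flat commutative group schemes of $p$-power order over $\ZZ$ are $\ZZ/p\ZZ$ and $\mu_p$. This goes back to Abrashkin and Fontaine; see \cite{DS}. We need a standard consequence:

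\begin{lemma}\label{groups}
Let $p\leq 19$, and let $G$ be a finite flat commutative group scheme of $p$-power order over $\ZZ$. If $G$ contains no copy of $\mu_p$, it is constant.
\end{lemma}

\proof
If all composition factors are $\ZZ/p\ZZ$, then $G$ is \'etale, hence constant. Otherwise $G$ contains an extension $0\to A\to H\to\mu_p\to 0$ with $A$ constant. Over $\ZZ_p$ the identity component $H^0$ splits this extension.

The absolute Galois group of $\QQ(\zeta_p)$ acts on $H(\bar\QQ)$ through the abelian group $\Hom(\mu_p(\bar\QQ),A)$. The action is unramified at all finite primes, including the one above $p$. It is therefore trivial, because $\QQ(\zeta_p)$ has narrow class number one.

The decomposition group at $p$ surjects onto the Galois group of $\QQ(\zeta_p)$ over $\QQ$. So the points of $H^0$ form a Galois submodule of $H(\bar\QQ)$. Its closure in $H$ maps isomorphically onto $\mu_p$, contradiction.
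\qed

\medskip
The next argument is modeled on the treatment of Enriques surfaces in \cite{Sch}, Section 5.

\begin{proposition}\label{constant}
For $p\leq 19$ the $p$-primary part of $P$ is constant, and the fiber $X\otimes\FF_p$ has $h^1(\O)=h^2(\O)=0$. If all prime divisors of the order of $P$ are at most $19$, then $\Pic_{X/\ZZ}$ is constant.
\end{proposition}

\proof
Suppose there is an inclusion $\mu_p\subset P$. By \cite{Ray}, Proposition 6.2.1 it corresponds to a global section of $R^1f_*(\ZZ/p\ZZ)$ that is non-zero on every geometric fiber. Artin--Verdier duality gives $H^2(\Spec(\ZZ),\ZZ/p\ZZ)=0$, so the section comes from a connected \'etale covering $X'\to X$ of degree $p$. Then $X'$ is a smooth projective surface over $\ZZ$ whose fibers have $\chi(\O)=p$. This contradicts the theorem of Fontaine and Abrashkin.

By Lemmas \ref{flat} and \ref{groups}, the $p$-primary part of $P$ is constant. So $P\otimes\FF_p$ is \'etale, which gives $h^1(\O)=0$, and then $h^2(\O)=0$.

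Under the last assumption $P$ is \'etale, so this vanishing holds on all fibers. Then $\Pic_{X/\ZZ}$ is \'etale and satisfies the valuative criterion of properness. By Minkowski's theorem it is constant (\cite{BMP}, Section 2.3).
\qed

\begin{proposition}\label{cup}
For odd $p\leq 19$, the cup product of any two classes in $H^1(X(\CC),\FF_p)$ is zero.
\end{proposition}

\proof
Set $\bX=X\otimes\bar\QQ$, and let $T$ be the $p$-primary torsion of $\Pic(\bX)$. The Galois action on $T$ is trivial by Proposition \ref{constant}. The action on $\Num(\bX)$ is everywhere unramified by smooth proper base change, hence also trivial. Since $p_g=q=0$, the Kummer sequence and Poincar\'e duality give
\begin{gather*}
H^1(\bX,\FF_p)=T[p](-1),\qquad H^2(\bX,\ZZ_p)=\Pic(\bX)\otimes\ZZ_p(-1),\\
H^3(\bX,\ZZ_p)=\Hom(T,\QQ_p/\ZZ_p)(-1).
\end{gather*}
So all composition factors of the Galois module $H^2(\bX,\FF_p)$ are $\FF_p(-1)$. The cup product maps a sum of copies of $\FF_p(-2)$ to this module. For $p$ odd the two characters are different, so the map is zero.
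\qed

\section{Logarithmic forms and multiple fibers}\label{Forms}

In this section $k$ is algebraically closed of characteristic $p>0$. Let $Y$ be a connected smooth projective surface over $k$ that lifts to $W_2(k)$ and has $h^1(\O_Y)=h^2(\O_Y)=0$. Set $T=\Pic(Y)[p]$ and $r=\dim_{\FF_p}T$.

Let $\O_Y(D)\in T$, and write $pD=\divi(g)$. Then $dg/g$ is a regular one-form. This identifies $T$ with the group of closed regular one-forms fixed by the Cartier operator $\Car$ (\cite{Mil}, Chapter III, Proposition 4.14). Since $\Car$ is $p^{-1}$-linear, fixed forms that are independent over $\FF_p$ are independent over $k$.

We shall also use the vanishing theorem of Deligne and Illusie (\cite{DI}, Corollaire 2.8): if $\shM$ is a nef invertible sheaf on $Y$ with $\shM^2>0$, then
\begin{equation}\label{vanishing}
H^0(Y,\Omega^1_Y\otimes\shM^{-1})=0.
\end{equation}
The following is a variant of the Castelnuovo--de Franchis theorem.

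\begin{theorem}\label{fibration}
Suppose $r\geq p$. Then $H^0(Y,\Omega^1_Y)$ defines a fibration $\varphi:Y\to\PP^1$. Let $S\subset\PP^1$ be the set of points whose fiber has multiplicity divisible by $p$. Then there is a canonical isomorphism
$$T\simeq\Big\{(n_b)\in\FF_p^S\ \Big|\ \sum n_b=0\Big\}.$$
In particular, $\Card S=r+1$.
\end{theorem}

\proof
Set $V=H^0(Y,\Omega^1_Y)$, so that $\dim V\geq r\geq 2$. There is no non-zero regular two-form on $Y$. Hence all members of $V$ are closed, and any two have wedge product zero. So the image of $V\otimes\O_Y\to\Omega^1_Y$ has rank one. Its double dual is an invertible subsheaf $\shM\subset\Omega^1_Y$ with $H^0(Y,\shM)=V$.

The linear system of $\shM$ has no fixed component, so $\shM$ is nef. By \eqref{vanishing} we have $\shM^2=0$. Thus the system has no base points and maps $Y$ onto a curve. Let $\varphi:Y\to B$ be the Stein factorization. From $h^1(\O_Y)=0$ we get $B=\PP^1$. Then $\shM=\varphi^*\O(d)$ with $d=\dim V-1\geq p-1$. In terms of a coordinate $t$ on $\PP^1$, the space $V$ has a basis
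$$\eta,\ t\eta,\ \ldots,\ t^d\eta .$$

We claim that $\eta$ comes from a rational form on $\PP^1$. Choose independent forms $\omega_1,\omega_2\in V$ fixed by $\Car$, and write $\omega_2=g\omega_1$ with $g\in k(t)$ non-constant. Suppose $g=h^p$ for some $h\in k(Y)$. Then $g\omega_1=\Car(h^p\omega_1)=h\omega_1$, so $g=g^p$, contradiction. Hence $dg\neq 0$ on $Y$, and thus $dt\neq 0$.

From $d\omega_1=d\omega_2=0$ we get $dg\wedge\omega_1=0$. So $\eta=a\,dt$ for some $a\in k(Y)^\times$. Since $\eta$ is closed, we can write
$$a=a_0^p+a_1^pt+\ldots+a_{p-1}^pt^{p-1}\qquad\text{with } a_i\in k(Y).$$
For $0\leq j\leq p-1$ the form $t^j\eta$ belongs to $V$, because $d\geq p-1$. Therefore $\Car(t^j\eta)=a_{p-1-j}\,dt$ belongs to $V$ as well. It follows that each $a_i$ lies in $k(t)a$. Substituting, we obtain $a\in k(t)a^p$, that is, $a^{p-1}\in k(t)$. The field $k(t)$ is algebraically closed in $k(Y)$, so $a\in k(t)$. This proves the claim.

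Now let $\O_Y(D)\in T$, with $pD=\divi(g)$. By the claim, $dg/g$ comes from a rational form on $\PP^1$. That form is fixed by $\Car$, hence equals $du/u$ for some $u\in k(t)^\times$. Then $g/u$ is a $p$-th power in $k(Y)$. So the divisor $\varphi^*\divi(u)$ is divisible by $p$, and $D$ is linearly equivalent to $\frac1p\varphi^*\divi(u)$.

Divisibility by $p$ means precisely that the order of $u$ is divisible by $p$ at all points outside $S$. Conversely, every such $u$ gives an element of $T$ with associated form $du/u$. This form is determined by its residues $n_b\in\FF_p$, $b\in S$. These are the orders of $u$ modulo $p$, and are subject only to $\sum n_b=0$.
\qed

\begin{corollary}\label{bound}
Suppose $k=\bar\FF_p$, that $Y$ is defined over $\FF_p$, and that the Galois action on $T$ is trivial. Then $r\leq p$.
\end{corollary}

\proof
We may assume $r\geq p$. The fibration is canonical, so it is defined over $\FF_p$. Its base is a curve of genus zero over a finite field, hence the projective line. The isomorphism in Theorem \ref{fibration} is compatible with the Galois action.

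Since $\Card S=r+1\geq 3$, a permutation of $S$ that fixes all vectors with sum zero is the identity. So $S\subset\PP^1(\FF_p)$, which gives $r+1\leq p+1$.
\qed

\section{Godeaux surfaces and quintics}\label{Quintics}

In this and the next two sections the ground field is $\FF_2$. Let $Y$ be a geometrically connected smooth projective surface, with canonical class $K$ and base-change $\bY$ to the algebraic closure. We make the following assumptions:
\begin{enumerate}
\item[(i)] The class $K$ is nef with $K^2=1$, and $h^1(\O_Y)=h^2(\O_Y)=0$.
\item[(ii)] We have $\Pic(\bY)\simeq\ZZ^{\oplus 9}\oplus\ZZ/5\ZZ$, and the intersection form on $\Num(\bY)$ is unimodular.
\item[(iii)] The Galois action on $\Pic(\bY)$ is trivial.
\end{enumerate}
Since the Brauer group of $\FF_2$ vanishes, $\Pic(Y)=\Pic(\bY)$. We write this group additively, and choose an element $\tau$ of order five.

Let $Y\to Y'$ be the contraction of all $(-2)$-curves. The surface $Y'$ has only rational double points. The classes $K$ and $\tau$ descend to invertible sheaves on $Y'$, and $K$ is ample there. Let $Q\to Y'$ be the $\mu_5$-torsor defined by $\tau$. It is \'etale, and $Q$ is normal, Gorenstein and geometrically integral.

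For $1\leq i\leq 4$ we have $\chi(K+i\tau)=1$ and $h^2(K+i\tau)=0$. Choose a non-zero section $x_i$ of $K+i\tau$, and let $C_i\subset Y'$ be its zero scheme. We also regard $x_i$ as a section of $\omega_Q$, of weight $i$ for the $\mu_5$-action.

Over the complex numbers the next result is due to Miyaoka \cite{Miy} and Reid \cite{Rei}; for characteristic five see \cite{Lie}. We repeat the argument in our setting.

\begin{proposition}\label{quintic}
The curves $C_i$ are geometrically integral of arithmetic genus two, and $\tau|C_i$ has order five. Any two of them meet in a single rational point, which is regular on both, and no three have a point in common. The sections $x_1,\ldots,x_4$ embed $Q$ as a quintic in $\PP^3$.
\end{proposition}

\proof
The Cartier divisor $C_i$ has degree one with respect to the ample class $K$, so it is geometrically integral. Its genus is given by the adjunction formula. For $i\neq j$ we have $C_i\cdot C_j=1$, so the intersection is a reduced rational point $P_{ij}$, regular on both curves.

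The preimage of $C_i$ in $Q$ is an ample divisor, hence geometrically connected. So $\tau|C_i$ is non-trivial. If $P_{ij}=P_{il}$ with $j\neq l$, then $(j-l)\tau$ would be trivial on $C_i$. Thus no three curves meet.

We get a finite morphism $\nu:Q\to\PP^3$ with $\nu^*\O(1)=\omega_Q$. The $x_i$ are linearly independent and $\omega_Q^2=5$, so $\nu$ is birational onto a quintic surface. The dualizing sheaf $\O(1)$ of this quintic pulls back to $\omega_Q$. By duality, the conductor ideal in $\O_Q$ is isomorphic to $\O_Q$. It is therefore the unit ideal, and $\nu$ is a closed embedding.
\qed

\medskip
Put $(y_0,y_1,y_2,y_3)=(x_1,x_2,x_4,x_3)$, with indices read modulo four. Then $y_i$ has weight $2^i$, and replacing $\tau$ by $2\tau$ shifts the indices cyclically.

The equation $F$ of the quintic is homogeneous with respect to the weights. By Proposition \ref{quintic} no coordinate point lies on $Q$. So all $y_i^5$ occur in $F$, and $F$ has weight zero. There are twelve quintic monomials of weight zero, and we obtain
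\begin{equation}\label{equation}
F=\sum_{i}y_i^5+\sum_i a_i\,y_i^3y_{i+2}y_{i+3}+\sum_i b_i\,y_i^2y_{i+1}^2y_{i+2}
\end{equation}
with coefficients $a_i,b_i\in\FF_2$.

\begin{proposition}\label{curves}
Let $C\subset Y'$ be the curve $y_i=0$, and put $(a,b)=(a_{i-1},b_{i+1})$. Then the singularities of $C$ and the order of $\Pic^0(C)$ are as follows:
$$
\begin{array}{lll}
\toprule
(a,b) & \text{singularities} & \Card\Pic^0(C)\\
\midrule
(0,0) & \text{none} & 5\\
(0,1) & \text{none} & 10\\
(1,0) & \text{one rational node} & 5\\
(1,1) & \text{two conjugate nodes} & 5\\
\bottomrule
\end{array}
$$
\end{proposition}

\proof
By symmetry we may assume $i=3$. The preimage of $C$ is the plane curve
$$y_0^5+y_1^5+y_2^5+a\,y_0y_1y_2^3+b\,y_0^2y_1^2y_2=0.$$
On $C$, the locus $y_2=0$ is a single regular rational point. On its complement the invariants are generated by $u=y_0y_1/y_2^2$ and $v=y_0^5/y_2^5$, subject to
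$$v^2+(1+au+bu^2)v=u^5.$$

For $(a,b)=(0,0)$ and $(0,1)$ the curve is smooth. The numbers $(N_1,N_2)$ of points over $\FF_2$ and $\FF_4$ are $(3,5)$ and $(4,8)$, respectively. The order of the jacobian is $(N_1^2+N_2)/2-2$, which gives $5$ and $10$.

For $(1,0)$ the only singularity is a node with rational branches at $(u,v)=(1,1)$. The normalization is an elliptic curve with five rational points. The jacobian is an extension of this curve by $\GG_m$, so it also has five points.

For $(1,1)$ there are nodes over the two roots of $u^2+u+1$. The jacobian is the Weil restriction of a one-dimensional torus over $\FF_4$, so it has three or five points. It contains $\tau|C$, hence it has five.
\qed

\section{Roots and curves of genus two}\label{Roots}

We keep the assumptions of the preceding section. The orthogonal complement $K^\perp\subset\Num(Y)$ is negative-definite and unimodular of rank eight. It is even by Riemann--Roch, so it is the lattice $E_8$.

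Let $R\subset K^\perp$ be the sublattice generated by the $(-2)$-curves, and let $n$ be the number of these curves. They are linearly independent, so $R$ has rank $n$. Moreover, $R$ is the orthogonal sum of the root lattices of the singular points of $Y'$.

\begin{lemma}\label{unique}
Let $r\in K^\perp$ satisfy $r^2=-2$ and $r\notin R$. Then at most one effective divisor on $Y$ has numerical class $K+r$.
\end{lemma}

\proof
Suppose $D_1\neq D_2$ are two such divisors, and let $E$ be a $(-2)$-curve with $r\cdot E<0$. Since $r$ is not the class of $E$, we have $r\cdot E=-1$. So $E$ is a component of both divisors, and $r-E$ is again a root outside $R$. We may subtract $E$ from $D_1$, $D_2$ and $r$. After finitely many such steps, $D_1\cdot E\geq 0$ holds for all $(-2)$-curves $E$.

Since $K\cdot D_2=1$, we can write $D_2=\Gamma+Z_2$, where $\Gamma$ is integral with $K\cdot\Gamma=1$ and $Z_2$ is supported on $(-2)$-curves. Then
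$$D_1\cdot\Gamma\leq D_1\cdot D_2=(K+r)^2=-1.$$
So $D_1=\Gamma+Z_1$, where $Z_1$ is also supported on $(-2)$-curves. The cycles $Z_1$ and $Z_2$ are numerically equivalent, hence equal. This contradicts $D_1\neq D_2$.
\qed

\medskip
If one of the curves $C_i$ avoids the singular points of $Y'$, we regard it as a curve on $Y$.

\begin{proposition}\label{effective}
Suppose $C=C_i$ avoids the singular points of $Y'$. Let $r\in\Pic(Y)$ satisfy $K\cdot r=0$ and $r^2=-2$. If $r|C$ is a multiple of $\tau|C$, then the numerical class of $r$ lies in $R$.
\end{proposition}

\proof
Changing the generator $\tau$, we may assume $i=1$. Adding a multiple of $\tau$ to $r$, we may assume that $r|C$ is trivial. Suppose that the class of $r$ does not lie in $R$. For $j=2,3,4$ we have an exact sequence
$$0\longrightarrow\O_Y(r+(j-1)\tau)\longrightarrow\O_Y(K+r+j\tau)\longrightarrow\O_C(P_{1j})\longrightarrow 0 .$$
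The sheaf on the right has a non-zero section. So either $K+r+j\tau$ is effective, or the sheaf on the left has $h^1\neq 0$.

The sheaf on the left has $\chi=0$ by Riemann--Roch. It also has $h^0=0$, because an effective divisor of degree zero with respect to $K$ is supported on $(-2)$-curves. So $h^1\neq 0$ implies $h^2\neq 0$. By Serre duality we conclude that for each of the three values of $j$, one of the classes
$$K+r+j\tau\qquad\text{and}\qquad K-r-(j-1)\tau$$
is effective.

The same alternative holds for two values of $j$. This gives two effective divisors that are not linearly equivalent, both with numerical class $K+r$ or both with numerical class $K-r$. This contradicts Lemma \ref{unique}.
\qed

\begin{corollary}\label{large}
If one of the curves $C_i$ avoids the singular points of $Y'$, then $n=8$, and $Y'$ has a singular point of type $D$ or $E$.
\end{corollary}

\proof
Restriction to $C=C_i$ gives a homomorphism
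$$E_8=K^\perp\longrightarrow\Pic^0(C)/\langle\tau\rangle .$$
By Proposition \ref{curves} the group on the right has order at most two. So the homomorphism is the pairing modulo two with some vector of square $0$, $-2$ or $-4$. Accordingly, the roots in its kernel form a system of type $E_8$, $E_7+A_1$ or $D_8$.

All these roots lie in $R$, by Proposition \ref{effective}. Thus $R$ has rank eight. Neither $E_7$ nor $D_8$ embeds in a sum of root systems of type $A$, so $R$ has a summand of type $D$ or $E$.
\qed

\section{Counting points and singularities}\label{Counting}

We continue with the same surface $Y$, and now compare Corollary \ref{large} with the equation \eqref{equation}.

\begin{proposition}\label{count}
All singular points of $Y'$ are rational, and
$$\Card Q(\FF_2)+2n=23.$$
\end{proposition}

\proof
We have $b_1=0$, and $b_2=9$ by Noether's formula. So the second $\ell$-adic cohomology is spanned by classes of divisors defined over $\FF_2$. The trace formula gives $\Card Y(\FF_2)=1+9\cdot 2+4=23$.

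A $(-2)$-curve on $\bY$ is determined by its class, so it is Galois-invariant and descends to a copy of $\PP^1$ in $Y$. Hence each singular point of $Y'$ is rational. If its exceptional divisor has $s$ components, it is a tree of projective lines with $2s+1$ rational points. Thus $\Card Y'(\FF_2)=23-2n$.

Finally, a $\mu_5$-torsor over $\FF_2$ is trivial and has exactly one rational point. So $Q(\FF_2)\to Y'(\FF_2)$ is bijective.
\qed

\medskip
Since $Q\to Y'$ is \'etale, the singular points of $Y'$ correspond to the singular rational points of $Q$, with the same types. Recall that a rational double point has type $D$ or $E$ if and only if its tangent cone is a double plane (\cite{Lip}, \S 24).

Let $p_i\in\PP^3(\FF_2)$ be the point whose only vanishing coordinate is $y_i$. Put $e=(1:1:1:1)$, and let $m$ be the number of indices $i$ with $a_{i-1}+b_{i+1}=1$.

\begin{lemma}\label{points}
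The following holds:
\begin{enumerate}
\item[(i)] The point $e$ lies on $Q$ if and only if $m$ is even. We have $\Card Q(\FF_2)=7+m$ for $m$ even, and $\Card Q(\FF_2)=6+m$ for $m$ odd.
\item[(ii)] The only possible singular rational points of $Q$ are $p_0,\ldots,p_3$ and $e$.
\item[(iii)] If $p_i$ is a singular point of $Q$, then $(a_{i-1},b_{i+1})=(1,0)$, and the singularity has type $A$.
\item[(iv)] The point $e$ is a singular point of $Q$ if and only if
$$1+a_j+a_{j+1}+a_{j+2}+b_{j+2}=0\qquad\text{for all } j.$$
\end{enumerate}
\end{lemma}

\proof
Apart from the fifth powers, each monomial in \eqref{equation} involves three variables. So the four coordinate points do not lie on $Q$, and the six rational points with two non-zero coordinates are smooth points of $Q$. Moreover, $F(p_i)=1+a_{i-1}+b_{i+1}$ and $F(e)=m$ in $\FF_2$. This gives (i) and (ii).

If $Q$ is singular at $p_i$, then the Cartier divisor $y_i=0$ on $Y'$ has a rational singular point. By Proposition \ref{curves} we have $(a_{i-1},b_{i+1})=(1,0)$, and this point is a node of the curve. So the tangent cone of the surface is not a double plane, which proves (iii).

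The expression in (iv) is the value of $\partial F/\partial y_j$ at $e$. By Euler's formula, the vanishing of all four derivatives implies $F(e)=0$.
\qed

\begin{theorem}\label{no godeaux}
There is no surface $Y$ over $\FF_2$ satisfying conditions {\rm (i)--(iii)} of Section \ref{Quintics}.
\end{theorem}

\proof
Suppose that $Y$ exists. To examine the point $e$, we substitute $y_i=1+u_i$ in $F$ and then dehomogenize by setting $u_0=0$.

Suppose first that each of the four curves $C_i$ passes through a singular point of $Y'$. By Lemma \ref{points}, all four points $p_i$ are singular, and $a_i=1$, $b_i=0$ for all $i$. So $m=4$ and $\Card Q(\FF_2)=11$. Proposition \ref{count} gives $n=6$.

On the other hand, $e$ is singular by Lemma \ref{points}(iv). The quadratic part of $F$ at $e$ is
$$\sum_i(u_i^2+u_iu_{i+2}+u_iu_{i+3}+u_{i+2}u_{i+3})=(u_0+u_1+u_2+u_3)^2 .$$
So $e$ has type $D$ or $E$, and contributes at least four $(-2)$-curves. Together with the four points $p_i$ this gives $n\geq 8$, contradiction.

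Thus one of the $C_i$ avoids the singular points. By Corollary \ref{large} we have $n=8$, and there is a singular point of type $D$ or $E$. By Lemma \ref{points} this point must be $e$. In particular $e\in Q$, so $m$ is even. Proposition \ref{count} gives $\Card Q(\FF_2)=7$, hence $m=0$. This means $b_{j+2}=a_j$ for all $j$.

The condition that $e$ is singular now reads $a_{j+1}+a_{j+2}=1$ for all $j$. After a cyclic shift of the indices we obtain
$$F=y_0^5+y_1^5+y_2^5+y_3^5+y_0^3y_2y_3+y_2^3y_0y_1+y_0^2y_1^2y_2+y_2^2y_3^2y_0 .$$
The quadratic part at $e$ is
$$(u_1+u_3)(u_0+u_1+u_2+u_3).$$
For $u_0=0$ this is a product of two independent linear forms. So $e$ has type $A$, contradiction.
\qed

\section{Proof of the main results}\label{Proof}

It remains to apply the preceding sections to the closed fibers of a family over the integers.

\begin{theorem}\label{rank}
Let $X$ be a connected smooth projective scheme over $\ZZ$ of relative dimension two, and let $p\leq 19$ be a prime. Then $H^1(X(\CC),\FF_p)$ has dimension at most $p$. If $p$ is odd, the cup product of any two of its elements vanishes.
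\end{theorem}

\proof
Let $r$ be the dimension in question, and set $Y=X\otimes\bar\FF_p$. By Proposition \ref{constant} we have $h^1(\O_Y)=h^2(\O_Y)=0$, and $\Pic(Y)[p]$ is an $r$-dimensional vector space with trivial Galois action. The surface $Y$ lifts to the Witt vectors. So $r\leq p$ by Corollary \ref{bound}. The second assertion is Proposition \ref{cup}.
\qed

\begin{corollary}\label{abelian}
Let $X$ be as above, and let $p\leq 19$ be an odd prime. If the maximal pro-$p$ quotient of $\pi_1(X(\CC))$ is abelian, it is cyclic.
\end{corollary}

\proof
Call this quotient $G$. It is finite because $b_1=0$, and $H^2(G,\FF_p)$ injects into $H^2(X(\CC),\FF_p)$. If $G$ is not cyclic, it has two characters of order $p$ with non-zero cup product. This contradicts Theorem \ref{rank}.
\qed

\begin{theorem}\label{godeaux}
There is no smooth projective scheme over $\ZZ$ whose complex fiber is birational to a Godeaux surface.
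\end{theorem}

\proof
Suppose $X$ is such a scheme. By \cite{BMP}, Theorem 1.1 it arises by successively blowing up $\ZZ$-points on a smooth projective $\ZZ$-scheme whose canonical class is nef on all fibers. So we may assume that $X$ itself has this property. Then the complex fiber is a Godeaux surface.

Its Picard group equals $H^2(X(\CC),\ZZ)\simeq\ZZ^{\oplus 9}\oplus\ZZ/5\ZZ$, and the intersection form is unimodular modulo torsion. In particular, $\Pic^\tau_{X/\ZZ}$ has order five. By Proposition \ref{constant} the Picard scheme is constant, and $Y=X\otimes\FF_2$ has $h^1(\O_Y)=h^2(\O_Y)=0$. Specialization preserves intersection numbers. So $Y$ satisfies conditions (i)--(iii) of Section \ref{Quintics}, in contradiction to Theorem \ref{no godeaux}.
\qed

\begin{corollary}\label{list}
There is no smooth projective scheme over $\ZZ$ whose complex fiber is birational to one of the following:
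\begin{enumerate}
\item[(i)] a Godeaux surface;
\item[(ii)] a Campedelli surface;
\item[(iii)] a Burniat surface, with $2\leq K^2\leq 6$;
\item[(iv)] a Keum--Naie surface, with $K^2=4$;
\item[(v)] an Inoue surface, with $K^2=7$;
\item[(vi)] a surface with $p_g=0$, $K^2=2$ and fundamental group $(\ZZ/3\ZZ)^2$.
\end{enumerate}
\end{corollary}

\proof
Case (i) is Theorem \ref{godeaux}. The fundamental group is a birational invariant. In cases (ii)--(v) it has $(\ZZ/2\ZZ)^3$ as a quotient (\cite{BCP}, Table 1), which is excluded by Theorem \ref{rank} with $p=2$. Case (vi) follows from Corollary \ref{abelian} with $p=3$.
\qed

\end{document}
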